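\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\rm top}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Zb}{{\mathbb Z}}

\begin{document}

\title{Garden of Eden without the Markov Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-sided Garden of Eden theorem for all expansive actions of amenable groups with weak specification. An endomorphism is surjective exactly when it is injective on one homoclinic class, and the class of any point in a fixed residual set can serve as the test. The Moore direction holds for every entropy-minimal expansive action, with no Markov, algebraic or specification hypothesis. We deduce that a factor map between expansive actions with weak specification either lowers topological entropy or preserves the entropy of every invariant measure.
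\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countably infinite amenable group acting continuously on a nonempty compact metric space $(X,\rho)$. An \emph{endomorphism} is a continuous equivariant map $T:X\to X$. Points $x,y$ are \emph{homoclinic} if $\rho(sx,sy)\to0$ as $s\to\infty$, and $T$ is \emph{pre-injective} if it is injective on every homoclinic class. For full shifts, surjectivity implies pre-injectivity (the \emph{Moore property}) and conversely (the \emph{Myhill property}). This is the Garden of Eden theorem \cite{Moore,Myhill,CMS}. Both implications fail over every nonamenable group \cite{Bar10,Bar19}. Gromov proposed extending the theorem to hyperbolic dynamical systems \cite{Gromov}.

The two halves have since been proved in very different generality. Li obtained the Myhill property for all expansive actions with weak specification \cite{Li}. The Moore property is known for strongly irreducible subshifts of finite type \cite{Fio03}, for expansive algebraic actions with completely positive entropy \cite{Li}, and for irreducible Smale spaces \cite{CC25}. Doucha proved it for expansive actions having both weak specification and the strong topological Markov property \cite{Doucha}. Each of these results assumes a Markov or algebraic structure, and for a good reason: Fiorenzi found a surjective endomorphism of the even shift which is not pre-injective \cite{Fio00}. This leaves the question of whether specification alone supports any converse to Myhill's theorem.

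We show that it does, and that examples like Fiorenzi's are confined to a meager set of homoclinic classes which does not depend on the map. A \emph{rewriting} is a continuous map $\varphi:U\to X$, with $U\subseteq X$ open, such that $\rho(sy,s\varphi(y))\to0$ uniformly in $y\in U$ as $s\to\infty$. We call $x$ \emph{regular} if every point homoclinic to $x$ equals $\varphi(x)$ for some rewriting $\varphi$. In any expansive action the regular points form a residual set (Lemma~\ref{L-residual}).

\begin{theorem}\label{T-GOE}
Let $\Gamma\curvearrowright X$ be expansive with weak specification. For an endomorphism $T$ of $X$ the following are equivalent:
\begin{enumerate}
\item $T$ is surjective;
\item $T$ is injective on the homoclinic class of every regular point;
\item $T$ is injective on at least one homoclinic class.
\end{enumerate}
\end{theorem}

The implication (3)$\Rightarrow$(1) is due to Li \cite[Propositions 3.1 and 3.2]{Li}. The new implication is (1)$\Rightarrow$(2), and it needs much less than specification. An action is \emph{entropy-minimal} if every nonempty proper closed invariant subset has strictly smaller topological entropy.

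\begin{theorem}\label{T-Moore1}
Let $T:X\to Y$ be a continuous equivariant map between expansive actions of $\Gamma$, with $X$ entropy-minimal. If $\htop(T(X))=\htop(X)$, then $T$ is injective on the homoclinic class of every regular point.
\end{theorem}

For algebraic actions and for actions with the topological Markov property, all points are regular (Lemma~\ref{L-all}). The actions in the four Moore theorems quoted above are entropy-minimal, either by \cite[Proposition 3.1]{Li} or because their unique measure of maximal entropy has full support. Thus Theorem~\ref{T-Moore1} contains all four.

Combining the two directions gives a rigidity statement in which homoclinic points do not appear.

\begin{theorem}\label{T-principal}
Let $\Gamma\curvearrowright X$ be expansive with weak specification, and let $T:X\to Y$ be a factor map onto an expansive action with $\htop(Y)=\htop(X)$. Then $h_{T_*\mu}(Y)=h_\mu(X)$ for every invariant Borel probability measure $\mu$ on $X$. If $\Gamma=\Zb$, then $T$ is bounded-to-one.
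\end{theorem}

In particular, every surjective endomorphism of an expansive homeomorphism with specification is bounded-to-one. This was known for full shifts \cite{Hedlund}, for irreducible shifts of finite type and sofic shifts \cite{CP,LM}, and for irreducible Smale spaces \cite{CC26}. (It applies to Fiorenzi's map. The contrary remark in the last example of \cite{CC26} appears to be a slip, as one also sees by composing with the golden mean cover.)

For subshifts, weak specification is the same as strong irreducibility \cite[Proposition A.1]{Li}, and the theorem can be put in Moore's original language. Let $T$ be an endomorphism of a subshift $X\subseteq A^\Gamma$, with $A$ finite. Call two distinct patterns with the same finite support \emph{mutually erasable in $X$} if both occur in $X$, and replacing either one by the other in any point of $X$ gives a point of $X$ with the same image.

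\begin{theorem}\label{T-patterns}
An endomorphism of a strongly irreducible subshift $X\subseteq A^\Gamma$ fails to be surjective if and only if it has a pair of patterns mutually erasable in $X$.
\end{theorem}

Moore's counting argument needs many places in a typical point where a collapsed pair can be exchanged, and it needs these exchanges to be independent. A Markov or group structure provides this. Without one, we know only that the collapsed pairs lie in the images of two rewritings, and we have no guarantee that these images contain an open set. We replace the counting argument by two steps. First we prove that a rewriting sends a measure of maximal entropy to an absolutely continuous measure. Then we bound the relative entropy from below one site at a time, so that no two exchanges ever have to be performed together. Both steps use amenability. We do not settle whether the Markov hypothesis can also be dropped from the surjunctivity theorem for sofic groups in \cite{CCL}.

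Section~\ref{S-prelim} collects definitions and basic lemmas. Absolute continuity is proved in Section~\ref{S-rewriting}, Theorem~\ref{T-Moore1} in Section~\ref{S-Moore}, and Theorems~\ref{T-GOE} and~\ref{T-principal} in Section~\ref{S-Myhill}. Appendix~\ref{S-subshifts} contains the proof of Theorem~\ref{T-patterns}.

\section{Preliminaries}\label{S-prelim}

From now on $\Gamma\curvearrowright X$ is expansive, and $\{F_n\}$ is a left F{\o}lner sequence of $\Gamma$.

\subsection{Expansiveness and weak specification}

For $E\subseteq\Gamma$ put $\rho_E(x,y)=\sup_{s\in E}\rho(sx,sy)$, with $\rho_\emptyset=0$. By expansiveness we may fix $\kappa>0$ such that
$$\rho_\Gamma(x,y)>4\kappa\quad\text{whenever }x\ne y.$$
By compactness, for each $\varepsilon>0$ there is a finite symmetric set $K_\varepsilon\ni e_\Gamma$ such that
\begin{equation}\label{E-exp}
\rho_{K_\varepsilon s}(x,y)\le4\kappa\ \Longrightarrow\ \rho(sx,sy)\le\varepsilon\qquad(s\in\Gamma).
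\end{equation}
In particular, $\rho_{\Gamma\setminus E}(x,y)\le4\kappa$ implies $\rho_{\Gamma\setminus K_\varepsilon E}(x,y)\le\varepsilon$. For finite $F\subseteq\Gamma$ define the closed relation
$$H_F=\{(x,y):\rho_{\Gamma\setminus F}(x,y)\le\kappa/2\},$$
and write $H_F[x]=\{y:(x,y)\in H_F\}$. By \eqref{E-exp}, a pair is homoclinic exactly when it lies in some $H_F$. Likewise, a continuous map on an open set is a rewriting exactly when its graph lies in some $H_F$.

A set $S\subseteq\Gamma$ is \emph{$D$-separated} if the sets $Ds$, $s\in S$, are pairwise disjoint.

The action has \emph{weak specification} if for each $\eta>0$ there is a finite symmetric $F\ni e_\Gamma$ with the following property. Given points $x_1,\dots,x_k$ and finite sets $E_1,\dots,E_k\subseteq\Gamma$ with $FE_i\cap E_j=\emptyset$ for $i\ne j$, some $x$ satisfies $\rho_{E_i}(x,x_i)\le\eta$ for all $i$. By compactness the $E_i$ may be infinite. Expansive actions with weak specification are entropy-minimal \cite[Proposition 3.1]{Li}.

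\subsection{Regular points}

Rewritings are a one-sided form of Ruelle's conjugating homeomorphisms \cite{Ruelle}, since we do not ask for an open image. The minimality argument in the next lemma goes back to Bertrand's construction of synchronizing words \cite{Bertrand}.

\begin{lemma}\label{L-residual}
The set of regular points contains a dense $G_\delta$ subset of $X$.
\end{lemma}

\begin{proof}
Fix a nonempty finite $F\subseteq\Gamma$. Distinct points of $H_F[x]$ have $\rho_{\Gamma\setminus F}$-distance at most $\kappa$, hence $\rho_F$-distance greater than $4\kappa$. So $k(x):=|H_F[x]|$ is finite.

Write $H_F[x]=\{y_1,\dots,y_{k(x)}\}$, and let $B_i$ be the open $\rho_F$-ball of radius $\kappa$ about $y_i$. Since $H_F$ is closed, $H_F[x']\subseteq\bigcup_iB_i$ for all $x'$ near $x$. Each $\overline{B_i}$ contains at most one point of $H_F[x']$. Thus $k(x')\le k(x)$ near $x$. Minimizing $k$ over an arbitrary nonempty open set shows that the open set $O_F$ of points near which $k$ is constant is dense.

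If $x\in O_F$, then for $x'$ near $x$ each $B_i$ contains exactly one point $\varphi_i(x')$ of $H_F[x']$. The map $\varphi_i$ has closed graph, so it is continuous. It is a rewriting with $\varphi_i(x)=y_i$. Hence every point of $\bigcap_FO_F$ is regular.
\end{proof}

The action has the \emph{topological Markov property} \cite{BGL} if for each $\varepsilon>0$ there is $\delta>0$ such that every finite $A\subseteq\Gamma$ lies in a finite set $B$ with the following property: if $\rho_{B\setminus A}(x',y)\le\delta$, then some $z$ satisfies $\rho_B(z,x')\le\varepsilon$ and $\rho_{\Gamma\setminus A}(z,y)\le\varepsilon$. This follows from the strong topological Markov property, and so from the pseudo-orbit tracing property.

\begin{lemma}\label{L-all}
Suppose that $X$ is a compact group on which $\Gamma$ acts by automorphisms, or that the action has the topological Markov property. Then every point is regular.
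\end{lemma}

\begin{proof}
Let $x,x'$ be homoclinic. In the first case $y\mapsto x'x^{-1}y$ is a rewriting, as one sees using an invariant metric.

In the second case take $\varepsilon=\kappa/2$, choose $A$ with $\rho_{\Gamma\setminus A}(x,x')<\min(\delta,\varepsilon)$, and let $U=\{y:\rho_{B\setminus A}(x',y)<\delta\}$. For $y\in U$ the point $z$ above is unique by expansiveness. The map $y\mapsto z$ has closed graph contained in $H_A$, and it sends $x$ to $x'$.
\end{proof}

\subsection{Entropy}

We use the following standard facts; see \cite{KL,MO}. The variational principle holds. An expansive action has finite entropy and has an ergodic measure of maximal entropy. Ergodic measures lift to ergodic measures through factor maps. The entropy of a measure is the average of the entropies of its ergodic components.

For a finite Borel partition $\cP$ write $\cP^F=\bigvee_{s\in F}s^{-1}\cP$, and let $\cP^F(x)$ be the atom containing $x$. For ergodic $\mu$ and Borel $B$, the Shannon--McMillan theorem and the mean ergodic theorem give
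$$-\frac{\log\mu(\cP^{F_n}(x))}{|F_n|}\to h_\mu(\cP),\qquad\frac{|\{s\in F_n:sx\in B\}|}{|F_n|}\to\mu(B)$$
in measure. The next lemma is a form of Katok's entropy formula \cite{Katok}.

\begin{lemma}\label{L-Katok}
Let $\mu$ be ergodic. Suppose that, for large $n$, a Borel set $Z_n$ with $\mu(Z_n)\ge1/2$ is covered by $N_n$ sets of $\rho_{F_n}$-diameter at most $4\kappa$. Then $\liminf_n|F_n|^{-1}\log N_n\ge h_\mu(X)$.
\end{lemma}

\begin{proof}
Take a finite partition $\cP$ whose atoms have null boundaries and diameter at most $4\kappa$. It generates, so $h_\mu(\cP)=h_\mu(X)$. Let $\varepsilon>0$. For small $r>0$, the set $B$ of points within distance $r$ of two different atoms has measure less than $\varepsilon$. Let $Z_n'$ consist of the $x\in Z_n$ with
$$\mu(\cP^{F_n}(x))\le e^{-|F_n|(h_\mu(X)-\varepsilon)},\qquad|\{s\in F_n:sx\in B\}|\le\varepsilon|F_n|.$$
For large $n$ we have $\mu(Z_n')\ge1/4$, and $K_rs\subseteq F_n$ for all but $\varepsilon|F_n|$ elements $s\in F_n$.

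Suppose that $x,y\in Z_n'$ lie in the same covering set, that $K_rs\subseteq F_n$, and that $sx\notin B$. By \eqref{E-exp}, $sx$ and $sy$ lie in the same atom of $\cP$. So the part of $Z_n'$ in one covering set meets at most $|\cP|^{2\varepsilon|F_n|}$ atoms of $\cP^{F_n}$. Therefore
$$1/4\le N_n|\cP|^{2\varepsilon|F_n|}e^{-|F_n|(h_\mu(X)-\varepsilon)}.$$
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Rewritings and measures of maximal entropy}\label{S-rewriting}

Outside the symbolic setting, a rewriting perturbs the whole orbit slightly, and we know of no reason for these perturbations to be summable over $\Gamma$. We first show that they do not accumulate, even when the same sites are rewritten many times.

Fix a finite set $Q\subseteq X$ and a finite set $F\ni e_\Gamma$ such that
\begin{equation}\label{E-Q}
\rho_{\Gamma\setminus F}(q,q')\le\kappa/8\quad\text{for all }q,q'\in Q.
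\end{equation}
Put $K=K_{\kappa/8}$ and $N(q)=\{x:\rho_{KF}(x,q)<\kappa/16\}$. A \emph{move at $s\in\Gamma$} is a pair $(x,x')$ such that $\rho_{\Gamma\setminus Fs}(x,x')\le\kappa/2$ and $sx,sx'\in\bigcup_{q\in Q}N(q)$.

\begin{lemma}\label{L-chain}
Let $(x_{j-1},x_j)$ be a move at $s_j$ for $1\le j\le m$. Suppose that the set $A=\{s_1,\dots,s_m\}$ is $K^2F$-separated; repetitions among the $s_j$ are allowed. Then
$$\rho_{\Gamma\setminus FA}(x_0,x_m)\le\kappa/2.$$
Consequently $\rho(tx_0,tx_m)\le\varepsilon$ whenever $K_\varepsilon t\cap FA=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The inductive hypothesis and the last move give $\rho_{\Gamma\setminus FA}(x_0,x_m)\le\kappa$. By \eqref{E-exp}, $\rho_{\Gamma\setminus KFA}(x_0,x_m)\le\kappa/8$.

It remains to treat $g\in KFA\setminus FA$. Write $g=ts$ with $s\in A$ and $t\in KF\setminus F$. Let $a$ and $b$ be the first and last indices $j$ with $s_j=s$. The chains $x_0,\dots,x_{a-1}$ and $x_b,\dots,x_m$ have fewer than $m$ moves, all at sites of $A\setminus\{s\}$. The set $Kg\subseteq K^2Fs$ is disjoint from $F(A\setminus\{s\})$. So the inductive hypothesis and \eqref{E-exp} give
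$$\rho(gx_0,gx_{a-1})\le\kappa/8,\qquad\rho(gx_b,gx_m)\le\kappa/8.$$
Choose $q,q'\in Q$ with $sx_{a-1}\in N(q)$ and $sx_b\in N(q')$. Then
$$\rho(gx_{a-1},gx_b)\le\kappa/16+\rho(tq,tq')+\kappa/16\le\kappa/4.$$
The three estimates add up to $\rho(gx_0,gx_m)\le\kappa/2$. The last assertion follows from \eqref{E-exp}.
\end{proof}

\begin{proposition}\label{P-AC}
Let $\mu$ be an ergodic measure of maximal entropy on $X$, and let $\varphi:U\to X$ be a rewriting. Then $\mu(\varphi^{-1}(E))=0$ for every Borel set $E$ with $\mu(E)=0$.
\end{proposition}

\begin{proof}
Suppose not. We will rewrite typical points at a small proportion of sites, and show that this produces too many distinguishable orbits.

\emph{Step 1: constants.} Take a compact set $C\subseteq\varphi^{-1}(E)$ of positive measure, and a point $p$ in the support of $\mu|_C$. Put $Q=\{p,\varphi(p)\}$. Choose $F\ni e_\Gamma$ so that \eqref{E-Q} holds and the graph of $\varphi$ lies in $H_F$. The set $V=N(p)\cap\varphi^{-1}(N(\varphi(p)))$ is an open neighborhood of $p$. Intersecting $C$ with a small closed ball about $p$, we may assume that $C\subseteq V$ and $c:=\mu(C)>0$. Whenever $sx\in V$, the pair $(x,s^{-1}\varphi(sx))$ is a move at $s$.

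Partition $X$ into $M$ sets of $\rho_F$-diameter at most $2\kappa$, and put $\delta=c/(24M)$. The set $\varphi(C)$ is compact and null, so for some $r>0$ the set
$$O=\{x:\rho(x,\varphi(C))\le3r\}$$
has measure less than $\delta$. Choose $0<\varepsilon\le r$ such that $\rho(y,C)\le\varepsilon$ implies $y\in V$ and $\rho(\varphi(y),\varphi(C))\le r$. Put $D=K^2F\cup K_\varepsilon$. Finally choose $\theta>0$ with
$$\theta|D|^2\le c/4,\qquad\theta|K_rF|\le\delta.$$

\emph{Step 2: rewriting at many sites.} Let $A$ be a finite $D$-separated set, with a fixed enumeration $s_1,\dots,s_m$, and suppose that $sx\in C$ for all $s\in A$. Define
$$x_0=x,\qquad x_j=s_j^{-1}\varphi(s_jx_{j-1}),\qquad x^A=x_m.$$
This makes sense: Lemma~\ref{L-chain}, applied to the first $j-1$ moves, gives $\rho(s_jx,s_jx_{j-1})\le\varepsilon$, so $s_jx_{j-1}\in V$. It also follows that $\rho(s_jx_j,\varphi(C))\le r$. Applied to the moves after the $j$th, the lemma gives $\rho(s_jx_j,s_jx^A)\le\varepsilon$. Thus
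\begin{equation}\label{E-xA}
\rho_{\Gamma\setminus FA}(x,x^A)\le\kappa/2,\qquad\rho(sx^A,\varphi(C))\le2r\quad(s\in A).
\end{equation}

\emph{Step 3: counting.} Put $h=\htop(X)$ and $m=\lfloor\theta|F_n|\rfloor$. Let $Z_n$ be the set of $x$ with
$$|\{s\in F_n:sx\in C\}|\ge c|F_n|/2,\qquad|\{s\in F_n:sx\in O\}|\le\delta|F_n|.$$
Then $\mu(Z_n)\to1$. Let $W_n\subseteq Z_n$ be a maximal set with pairwise $\rho_{F_n}$-distances greater than $2\kappa$. By Lemma~\ref{L-Katok}, $|W_n|\ge e^{|F_n|(h-o(1))}$.

Let $\Pi_n$ be the set of pairs $(x,A)$, where $x\in W_n$ and $A$ is a $D$-separated $m$-element subset of $\{s\in F_n:sx\in C\}$. If we choose the elements of $A$ one at a time, each choice excludes at most $|D|^2$ sites. Hence
\begin{equation}\label{E-lower}
|\Pi_n|\ge|W_n|\frac{(c|F_n|/4)^m}{m!}.
\end{equation}

The space $X$ is covered by at most $e^{|F_n|(h+o(1))}$ sets of $\rho_{F_n}$-diameter at most $\kappa$. Let $Z$ be one of them. We bound the number of $(y,B)\in\Pi_n$ with $y^B\in Z$. Fix one such pair $(x,A)$, if there is any. For every such $(y,B)$, \eqref{E-xA} gives $\rho_{F_n\setminus FA}(x,y^B)\le3\kappa/2$. If $s\in B$ and $K_rs\subseteq F_n\setminus FA$, then $\rho(sx,sy^B)\le r$, and so $sx\in O$. Therefore
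$$B\subseteq\{s\in F_n:sx\in O\}\ \cup\ K_rFA\ \cup\ \{s\in F_n:K_rs\not\subseteq F_n\}.$$
The right side does not depend on $(y,B)$, and for large $n$ it has at most $3\delta|F_n|$ elements. So there are at most $(3\delta|F_n|)^m/m!$ possibilities for $B$.

Now fix $B$, and suppose that $(y,B),(z,B)\in\Pi_n$ and $y^B,z^B\in Z$. By \eqref{E-xA}, $\rho_{F_n\setminus FB}(y,z)\le2\kappa$. If $sy$ and $sz$ lie in the same one of the $M$ sets of Step 1 for every $s\in B$, then also $\rho_{FB}(y,z)\le2\kappa$, and hence $y=z$. So there are at most $M^m$ possibilities for $y$. Altogether,
$$|\Pi_n|\le e^{|F_n|(h+o(1))}\frac{(3\delta M|F_n|)^m}{m!}=e^{|F_n|(h+o(1))}\frac{(c|F_n|/8)^m}{m!}.$$
Comparison with \eqref{E-lower} gives $2^m\le e^{o(|F_n|)}$, which is false because $\theta>0$.
\end{proof}

Proposition~\ref{P-AC} is a statement of Lanford--Ruelle type. Results for two-sided local conjugacies were obtained by Meyerovitch \cite{Mey} and by Barbieri and Meyerovitch \cite{BM}. For subshifts, Garc\'{\i}a-Ramos and Pavlov \cite{GP} proved an inequality between the measures of two patterns with nested extender sets. The idea of making one-sided replacements at a small proportion of sites and counting preimages is taken from their work.

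\section{Moore property}\label{S-Moore}

The following theorem assumes nothing about the actions beyond expansiveness.

\begin{theorem}\label{T-Moore}
Let $T:X\to Y$ be a continuous equivariant map between expansive actions. Let $\mu$ be an ergodic measure of maximal entropy on $X$ with $h_{T_*\mu}(Y)=h_\mu(X)$. Then $T$ is injective on the homoclinic class of every regular point in the support of $\mu$.
\end{theorem}

\begin{proof}
Let $p$ be a regular point in the support of $\mu$. Suppose that $p_0\ne p_1$ are homoclinic to $p$ and $Tp_0=Tp_1$.

\emph{Step 1: switches.} Choose rewritings $\varphi_0,\varphi_1$ on an open set $U\ni p$ with $\varphi_i(p)=p_i$. Then $\rho(s\varphi_0(y),s\varphi_1(y))\to0$ uniformly in $y\in U$. Fix a metric and an expansive constant for $Y$. Since $T$ is uniformly continuous, the points $sT\varphi_0(y)$ and $sT\varphi_1(y)$ are within this constant for all $y\in U$ and all $s$ outside a finite set. They coincide at $y=p$, so after shrinking $U$ the same bound holds for all $s$. Hence
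$$T\varphi_0=T\varphi_1\quad\text{on }U.$$

Put $Q=\{p_0,p_1\}$. Choose a finite $F\ni e_\Gamma$ with $\rho_{\Gamma\setminus F}(\varphi_0(y),\varphi_1(y))\le\kappa/8$ for all $y\in U$. In particular \eqref{E-Q} holds. Choose $\varepsilon>0$ so that the closed balls $B_i$ of radius $2\varepsilon$ about $p_i$ are disjoint. Choose a compact neighborhood $V\subseteq U$ of $p$ such that $\varphi_i(V)$ lies in $N(p_i)$ and within distance $\varepsilon$ of $p_i$, for $i=0,1$. Then $\mu(V)>0$. Put $D=K^2F\cup K_\varepsilon$.

A \emph{switch at $s$} is a pair $(s^{-1}\varphi_0(y),s^{-1}\varphi_1(y))$ with $y\in V$, taken in either order. It is a move at $s$, and its two members have the same image under $T$.

By Proposition~\ref{P-AC}, both measures $(\varphi_i)_*(\mu|_V)$ are absolutely continuous with respect to $\mu$. So there is $\delta>0$ such that for all Borel sets $E$,
\begin{equation}\label{E-delta}
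V\subseteq\varphi_0^{-1}(E)\cup\varphi_1^{-1}(E)\ \Longrightarrow\ \mu(E)\ge\delta.
\end{equation}

\emph{Step 2: one bit at each site.} Fix $n$, and let $S$ be a maximal $D$-separated subset of $F_n$. Then $F_n\subseteq D^{-1}DS$, so $|S|\ge|F_n|/|D|^2$. Consider the equivalence relation on $X$ generated by the switches at sites of $S$. Let $\cC$ be the $\sigma$-algebra of saturated Borel sets. It contains the preimage under $T$ of every Borel subset of $Y$.

For $s\in S$ put $C_s=s^{-1}(\varphi_0(V)\cup\varphi_1(V))$, and let $X_s$ be the saturation of $C_s$. The switches at sites of $S$ form a compact subset of $X\times X$. Hence $X_s$ is $\sigma$-compact, and so $X_s\in\cC$. Let $\xi_s$ be the indicator function of $X_s\cap s^{-1}B_1$. We claim:
\begin{enumerate}
\item[(a)] $\xi_s$ takes different values on the two members of a switch at $s$;
\item[(b)] $\xi_s$ takes the same value on the two members of a switch at any $t\in S\setminus\{s\}$.
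\end{enumerate}
Assertion (a) holds because $\varphi_i(V)\subseteq B_i$ and $B_0\cap B_1=\emptyset$.

For (b), let $(x,x')$ be a switch at $t$. Since $X_s$ is saturated, we may assume $x,x'\in X_s$. Take a shortest chain of switches at sites of $S$ from a point $z\in C_s$ to $x$. Both members of a switch at $s$ lie in $C_s$, so this chain contains no switch at $s$. Thus both $x$ and $x'$ are joined to $z$ by moves at sites of $S\setminus\{s\}$. By Lemma~\ref{L-chain}, $sx$ and $sx'$ are within $\varepsilon$ of $sz$, which is within $\varepsilon$ of some $p_i$. So $sx,sx'\in B_i$ for the same $i$. This proves (b).

\emph{Step 3: no bit can be guessed from the others.} Let $\cF_s$ be the $\sigma$-algebra generated by $\cC$ and the functions $\xi_t$ for $t\in S\setminus\{s\}$. We do not complete it. By (b), every $\cF_s$-measurable function takes the same value on the two members of any switch at $s$.

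Let $g:X\to[0,1]$ be an $\cF_s$-measurable version of the conditional expectation of $\xi_s$ given $\cF_s$. Put
$$E=\{x:\xi_s(x)\ne1_{\{g>1/2\}}(x)\}.$$
By (a), $E$ contains a member of every switch at $s$. Applying \eqref{E-delta} to $sE$ gives $\mu(E)\ge\delta$. Therefore
\begin{align*}
H_\mu(\xi_s\mid\cF_s)&=\int\big(-g\log g-(1-g)\log(1-g)\big)\,d\mu\\
&\ge\int\min(g,1-g)\,d\mu=\mu(E)\ge\delta.
\end{align*}

\emph{Step 4: entropy.} Let $\cP=\{B_1,X\setminus B_1\}$, and let $\cQ$ be any finite Borel partition of $Y$. The atoms of $(T^{-1}\cQ)^{F_n}$ belong to $\cC$, and each $\xi_s$ is measurable with respect to $\cC\vee s^{-1}\cP$. By the chain rule and the monotonicity of conditional entropy,
\begin{align*}
H_\mu\big(\cP^{F_n}\mid(T^{-1}\cQ)^{F_n}\big)&\ge H_\mu(\cP^S\mid\cC)\ge H_\mu\big((\xi_s)_{s\in S}\mid\cC\big)\\
&\ge\sum_{s\in S}H_\mu(\xi_s\mid\cF_s)\ge\frac{\delta|F_n|}{|D|^2}.
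\end{align*}
Here $\cP$, $\delta$ and $D$ depend on neither $n$ nor $\cQ$. Letting $n\to\infty$ gives
$$h_\mu(\cP\vee T^{-1}\cQ)\ge h_{T_*\mu}(\cQ)+\delta/|D|^2.$$
Hence $h_\mu(X)\ge h_{T_*\mu}(Y)+\delta/|D|^2$. These entropies are finite and equal, so we have a contradiction.
\end{proof}

The bound in Step 4, which conditions each bit on all the others, is the comparison of entropy with erasure entropy \cite{VW}.

\begin{proof}[Proof of Theorem~\ref{T-Moore1}]
Let $\nu$ be an ergodic measure of maximal entropy on $T(X)$, and lift it to an ergodic measure $\mu$ on $X$. Then
$$\htop(X)\ge h_\mu(X)\ge h_\nu(Y)=\htop(T(X))=\htop(X).$$
So $\mu$ satisfies the hypotheses of Theorem~\ref{T-Moore}. By the variational principle its support has entropy $\htop(X)$. By entropy-minimality the support is $X$.
\end{proof}

\section{Myhill property and fibers}\label{S-Myhill}

In this section $\Gamma\curvearrowright X$ has weak specification, $\Gamma\curvearrowright(Y,\rho')$ is expansive, and $T:X\to Y$ is continuous and equivariant.

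Choose $\varepsilon>0$ so that $\rho'_\Gamma(y,y')>3\varepsilon$ whenever $y\ne y'$. Partition $Y$ into $C$ sets of diameter at most $\varepsilon$. Choose $0<\eta\le\kappa/2$ such that $\rho(x,x')\le\eta$ implies $\rho'(Tx,Tx')\le\varepsilon$. Let $F$ be given by weak specification for $\eta$.

For a nonempty finite $L\subseteq\Gamma$, let $m(L)$ be the largest size of a set $W\subseteq X$ such that distinct points of $W$ have $\rho_L$-distance greater than $2\kappa$ and $T(W)$ has $\rho'_L$-diameter at most $\varepsilon$.

\begin{lemma}\label{L-boundary}
If $m(L)>C^{|FL\setminus L|}$, then for every $z\in X$ the map $T$ is not injective on $H_{FL}[z]$.
\end{lemma}

\begin{proof}
Let $W$ realize $m(L)$. For each $x\in W$, weak specification gives a point $x'$ with $\rho_L(x',x)\le\eta$ and $\rho_{\Gamma\setminus FL}(x',z)\le\eta$. These points are distinct and lie in $H_{FL}[z]$. By the pigeonhole principle there are distinct $x,y\in W$ with $\rho'_{FL\setminus L}(Tx',Ty')\le\varepsilon$. We also have $\rho'_L(Tx',Ty')\le3\varepsilon$ and $\rho'_{\Gamma\setminus FL}(Tx',Ty')\le2\varepsilon$. Hence $Tx'=Ty'$.
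\end{proof}

Lemma~\ref{L-boundary} records, for a single finite set, Li's argument for \cite[Proposition 3.2]{Li}. Together with Theorem~\ref{T-Moore1} it closes a cycle of implications.

\begin{theorem}\label{T-equiv}
The following are equivalent:
\begin{enumerate}
\item $\htop(T(X))=\htop(X)$;
\item $T$ is injective on the homoclinic class of every regular point;
\item $T$ is injective on some homoclinic class;
\item $m(L)\le C^{|FL\setminus L|}$ for every nonempty finite $L\subseteq\Gamma$;
\item $h_{T_*\mu}(Y)=h_\mu(X)$ for every invariant Borel probability measure $\mu$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X$ is entropy-minimal, (1)$\Rightarrow$(2) is Theorem~\ref{T-Moore1}. Lemma~\ref{L-residual} gives (2)$\Rightarrow$(3), and Lemma~\ref{L-boundary} gives (3)$\Rightarrow$(4). The variational principle gives (5)$\Rightarrow$(1).

Assume (4). By ergodic decomposition it suffices to prove (5) for ergodic $\mu$. Put $\nu=T_*\mu$, and let $\cQ$ be a finite Borel partition of $Y$ into sets of diameter at most $\varepsilon$. By the Shannon--McMillan theorem, for large $n$ some union of at most $e^{|F_n|(h_\nu(\cQ)+o(1))}$ atoms of $\cQ^{F_n}$ has $\nu$-measure at least $1/2$. The preimage of each atom is covered by at most
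$$m(F_n)\le C^{|FF_n\setminus F_n|}=e^{o(|F_n|)}$$
closed $\rho_{F_n}$-balls of radius $2\kappa$. Lemma~\ref{L-Katok} now gives $h_\mu(X)\le h_\nu(\cQ)\le h_\nu(Y)$. The reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T-GOE} and~\ref{T-principal}]
When $Y=X$, entropy-minimality shows that condition (1) of Theorem~\ref{T-equiv} is equivalent to surjectivity. This proves Theorem~\ref{T-GOE}.

The first assertion of Theorem~\ref{T-principal} is (1)$\Rightarrow$(5). Now let $\Gamma=\Zb$ and $F\subseteq[-k,k]$. If $W$ is a finite subset of a fiber of $T$, then its points have pairwise $\rho_L$-distances greater than $4\kappa$ for some interval $L$. By (4), $|W|\le m(L)\le C^{2k}$.
\end{proof}

\appendix

\section{Mutually erasable patterns}\label{S-subshifts}

We prove Theorem~\ref{T-patterns}. Let $X\subseteq A^\Gamma$ be strongly irreducible, with the action $(sx)_t=x_{s^{-1}t}$, and let $T$ be an endomorphism of $X$. There is a finite set $M\ni e_\Gamma$ such that $(Tx)_t$ is determined by $x|_{tM}$.

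Suppose that $w_0,w_1$ are mutually erasable in $X$. The cylinder of $w_0$ is a nonempty open subset of $X$, so it contains a regular point. The map $T$ is not injective on the homoclinic class of that point. By Theorem~\ref{T-GOE}, $T$ is not surjective.

Conversely, suppose that $T$ is not surjective. Then condition (4) of Theorem~\ref{T-equiv} fails for some $L$. By \eqref{E-exp}, there is a finite set $E$ outside which the two members of any pair in $H_{FL}$ agree. For $z\in X$ and $u\in A^E$, let $z^u$ be the configuration equal to $u$ on $E$ and to $z$ elsewhere. Put
$$\Phi(z)=\{u\in A^E:z^u\in X\},$$
and choose $z\in X$ minimizing $|\Phi(z)|$. By Lemma~\ref{L-boundary} there are distinct $u_0,u_1\in\Phi(z)$ with $Tz^{u_0}=Tz^{u_1}$.

Since $X$ is closed, there is a finite set $B\supseteq EM^{-1}M$ such that $\Phi(x)\subseteq\Phi(z)$ for every $x\in X$ agreeing with $z$ on $B\setminus E$. By minimality, $\Phi(x)=\Phi(z)$ for all such $x$. Put $w_i=z^{u_i}|_B$. If $x\in X$ extends $w_0$ or $w_1$, then both $x^{u_0}$ and $x^{u_1}$ belong to $X$.

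It remains to compare their images at a site $t$. If $tM\cap E=\emptyset$, the images agree at $t$ because the configurations agree on $tM$. Otherwise $tM\subseteq B$, and
$$(Tx^{u_0})_t=(Tz^{u_0})_t=(Tz^{u_1})_t=(Tx^{u_1})_t.$$
Thus $w_0$ and $w_1$ are mutually erasable in $X$. \qed

\end{document}
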